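# Relaxation Spectrum and Cutoff of Transition Matrix Monte Carlo Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the relaxation times of single-spin-flip Ising dynamics projected on the energy. The $n$th time is proved to be asymptotic to the specific heat divided by $n$ and by an explicit local average. This holds at every noncritical temperature in every dimension $d\ge2$, and throughout the critical region in two dimensions. At the two-dimensional critical point the $n$th time is $(A/n)\ln L$, with $A=6\pi/(3\pi^2-8\pi+8)$. There the energy approaches equilibrium as a stretched exponential, and the dynamics has a cutoff at time $(A/2)\ln^2L$.

---

Many efficient Monte Carlo methods are built on a random walk in energy. Multicanonical sampling [1], the broad histogram method [2] and the Wang–Landau algorithm [3] are examples. It is therefore useful to know how fast the energy can relax when all other degrees of freedom are kept in equilibrium.

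Wang, Tay and Swendsen [4] studied this question through the transition matrix Monte Carlo (TMMC) dynamics, in which single-spin flips alternate with perfect microcanonical sampling. By expanding the master equation in the inverse square root of the volume, they obtained an Ornstein–Uhlenbeck equation with relaxation times proportional to the specific heat; see also [5]. A random-walk argument and simulations indicated $\ln L$ growth at the two-dimensional critical point. Related projections were studied numerically in [6]. Such an expansion describes only energies near the mean. It does not exclude slow modes elsewhere, and its error is not controlled when the specific heat diverges. The rigorous upper bounds that we know of are inherited from Glauber dynamics. They are a power of $L$ at the two-dimensional critical point [7], and exponentially large in the ordered phase.

We go beyond this work in three ways: (1) We prove the law for the whole low-lying spectrum, including the ordered phase and the two-dimensional critical region, and find the critical amplitude in closed form. (2) We find the critical relaxation far from equilibrium. It is not described by the Ornstein–Uhlenbeck equation, and the mixing time is half of what that equation suggests. (3) We prove a polynomial bound on the critical relaxation time in every dimension.

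We begin by defining the dynamics and stating the results. We then estimate the transition matrix at all energies and reduce the spectral problem to a local limit theorem. That theorem is proved by correlation inequalities away from criticality, and from the exact solution in two dimensions. The critical amplitude and the mixing time come last.

Consider the Ising ferromagnet with $J=1$ and $K=1/k_BT>0$ on a periodic lattice of $N=L^d$ sites, with $d\ge2$ and $L$ even. We label the energy $E$ by the integer $k=(E+dN)/4$, which is half the number of unsatisfied bonds. Let $h_x$ be the sum of the spins next to $x$. Flipping $\sigma_x$ changes $k$ by $\delta_x=\sigma_xh_x/2$. Let $q_j(k)$ be the probability that $\delta_x=j$ in the uniform measure on the $\Omega(k)$ configurations of level $k$. The TMMC dynamics of [4] has the generator

$$
(\mathcal Wf)(k)=N\sum_{j=-d}^{d}q_j(k)\,w_j\,[f(k+j)-f(k)],\qquad w_j=\frac1{1+e^{4Kj}} . \tag{1}
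$$

Counting flips in both directions gives the broad histogram relation [2],

$$
\Omega(k)\,q_j(k)=\Omega(k+j)\,q_{-j}(k+j). \tag{2}
$$

Hence the dynamics is reversible for $\pi(k)\propto\Omega(k)e^{-4Kk}$, with Dirichlet form

$$
\mathcal E(f)=N\sum_{j\ge1}\sum_k\pi(k)\,q_j(k)\,w_j\,[f(k+j)-f(k)]^2 . \tag{3}
$$

The relaxation times $\tau_1\ge\tau_2\ge\cdots$ are the inverses of the nonzero eigenvalues of $-\mathcal W$. The mixing time $t_{\rm mix}(\varepsilon)$ is the first time at which the total variation distance from $\pi$ is at most $\varepsilon$ for every initial state.

Let $c'={\rm Var}(E)/N$ be the reduced specific heat of the finite system. Let $q_j^+$ be the probability that $\delta_0=j$ in the infinite-volume plus state, and define

$$
D=16\sum_{j\ge1}j^2q_j^+w_j=\big\langle h_0^2\,{\rm sech}^2(Kh_0)\big\rangle^+ . \tag{4}
$$

The second form follows from $q_j^+=(1-w_j)\,{\rm Prob}(|h_0|=2j)$. All limits below are for $L\to\infty$. The positive constants $\kappa$ and $C$ do not depend on $L$ and may change from line to line. We prove the following three statements.

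**(I)** *Suppose that $d\ge2$ and $K\ne K_c$ is fixed, or that $d=2$ and $K\to K_c$ at any rate. Then, for each fixed $n\ge1$,*

$$
\tau_n=\frac{c'}{nD}\,[1+o(1)], \tag{5}
$$

*where $D$ is evaluated at the limiting coupling. For $d=2$ and $K=K_c$,*

$$
\tau_n=\frac An\ln L\,[1+o(1)],\qquad A=\frac{6\pi}{3\pi^2-8\pi+8}\approx1.511 . \tag{6}
$$

**(II)** *For $d=2$, $K=K_c$ and every fixed $0<\varepsilon<1$,*

$$
t_{\rm mix}(\varepsilon)=\frac A2\ln^2L\,[1+o(1)] . \tag{7}
$$

*If the initial energy differs from the mean $\bar E$ by at least a fixed multiple of $N$, and $t\to\infty$ with $t\le(1-\varepsilon)(A/2)\ln^2L$, then in probability*

$$
|E_t-\bar E|/N=\exp\big\{-[1+o(1)]\sqrt{2t/A}\,\big\}. \tag{8}
$$

**(III)** *For every $d\ge2$ and every fixed $K>0$, including $K_c$,*

$$
\kappa c'\le\tau_1\le\min\big(N^C,\,e^{C\bar c}\big), \tag{9}
$$

*where $\bar c$ is the maximum of $c'$ over couplings within $N^{-1/2}\ln N$ of $K$.*

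The proofs compare each energy with the temperature at which it is typical. For a real coupling $\beta$, let $\pi_\beta$, $m(\beta)$, $V(\beta)$ and $\phi_\beta(t)$ be the canonical law, mean, variance and characteristic function of $k$. We omit $\beta$ when it equals $K$, so that $c'=16V/N$. Since $dm/d\beta=-4V(\beta)$, each $0<k<dN/2$ equals $m(\beta_k)$ for a unique $\beta_k$. Put

$$
u_k=|\beta_k-K|,\qquad \eta=\sqrt{(\ln N)/N},\qquad \rho=(\ln N)/\sqrt N .
$$

We call the interval $|\beta-K|\le\rho$ the *window*. Reversing the spins of one sublattice sends $\beta$ to $-\beta$ and $k$ to $dN/2-k$. Our first estimates are uniform for $|\beta|\le B$, where the constant $B$ is fixed later.

We first show that the energy contains an independent binomial part, using the conditioning idea of Dobrushin and Tirozzi [8]. Choose $\kappa N$ even sites with disjoint closed neighborhoods. Given the spins outside one neighborhood, every pattern inside it has probability at least $\kappa$. Thus, except with probability $e^{-\kappa N}$, each value of $\delta_x$ occurs on at least $M=\lfloor\kappa N\rfloor$ even sites.

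In particular, at least $M$ even sites have $|h_x|=2$, an event determined by the odd spins. Given the odd spins, the even spins are independent, and each such site contributes a constant plus a Bernoulli variable to $k$. Up to an error $e^{-\kappa N}$ in total variation, therefore,

$$
k(\sigma)\overset{\rm law}=Y+{\rm Bin}\big(M,(1+e^{4\beta})^{-1}\big), \tag{10}
$$

with independent integer-valued terms. It follows that

$$
V(\beta)\ge\kappa N,\qquad |\phi_\beta(t)|\le e^{-\kappa Nt^2}+e^{-\kappa N}\quad(|t|\le\pi). \tag{11}
$$

Also, for an integer $k$ and $1\le s=O(\sqrt{\ln N})$,

$$
{\rm Prob}_\beta\big(|k(\sigma)-k|\le s\sqrt N\big)\ge e^{-s^2}
\quad\Longrightarrow\quad
\pi_\beta(k)\ge N^{-1/2}e^{-Cs^2}. \tag{12}
$$

Indeed, by Hoeffding's inequality, $k-Y$ is then within $Cs\sqrt N$ of the binomial mean with probability at least $e^{-s^2}/2$. Stirling's formula for the binomial gives (12).

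We next show that no level is very improbable at its own temperature:

$$
\pi_{\beta_k}(k)\ge N^{-C}\qquad\text{if }|\beta_k|\le B. \tag{13}
$$

By symmetry we may take $\beta=\beta_k\ge0$. For $\beta$ below a small constant, the standard high-temperature bound $V(\beta)\le CN$, Chebyshev's inequality and (12) suffice.

Otherwise, open each satisfied bond with probability $p=1-e^{-2\beta}\ge\kappa$. This produces the random-cluster model with cluster weight 2. Guo and Jerrum [9] bound the congestion, and hence the relaxation time, of its lazy single-bond Metropolis chain by $8N^4(dN)^2$, for every $0<p<1$.

Let $Q$ be the number of open bonds, with mean $\bar Q=p(dN-2k)$. By Markov's inequality, each of the events $Q\le\bar Q+1$ and $Q\ge\bar Q-1$ has probability at least $1/(dN+1)$. So either $|Q-\bar Q|\le1$ has probability at least $\kappa/N$, or the indicator of $Q\le\bar Q$ has variance at least $\kappa/N$. The single-bond Dirichlet form of this indicator is at most ${\rm Prob}(|Q-\bar Q|\le1)$. In both cases this probability is at least $\kappa N^{-7}$.

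By Hoeffding's inequality, $Q$ is within $C\sqrt{N\ln N}$ of $p[dN-2k(\sigma)]$, except with probability $N^{-8}$. Hence $|k(\sigma)-k|\le C\sqrt{N\ln N}$ with probability at least $\kappa N^{-7}$, and (12) gives (13).

Equation (13) lets us pass from canonical to microcanonical averages. For $|\beta_k|\le B$ and $|j|\le d$,

$$
q_j(k)\ge\kappa,\qquad
q_{-j}(k)=e^{-4j\beta_k}q_j(k)+O(\eta),\qquad
\frac{\Omega(k\pm1)}{\Omega(k)}=e^{\pm4\beta_k+O(\eta)}. \tag{14}
$$

The first relation holds because the exceptional event preceding (10) remains negligible after conditioning on $k$.

For the second, take $\beta=\beta_k$ and consider the bounded variables $1_{\delta_x=-j}-e^{-4j\beta}1_{\delta_x=j}$. Given one sublattice, those on the other are independent with mean zero. Their total is thus $O(N\eta)$, except with a probability smaller than any prescribed power of $1/N$. We condition on $k$ and use (13).

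For the third, use (10). Consecutive binomial probabilities have ratio $1+O(\eta)$ within $C'\sqrt{N\ln N}$ of the mean. For large $C'$, the remaining values contribute less than $\pi_{\beta_k}(k)/N$. Hence $\pi_{\beta_k}(k\pm1)/\pi_{\beta_k}(k)=1+O(\eta)$.

If $\beta_k$ tends to the limiting value of $K$, we have in addition

$$
q_j(k)\to q_j^+ . \tag{15}
$$

This is the usual equivalence of ensembles. By (13), the microcanonical measure has relative entropy $O(\ln N)$ with respect to the canonical measure at $\beta_k$. By the Gibbs variational principle [10], its local limit points are translation-invariant Gibbs states. At every temperature these are mixtures of the plus and minus states [11], which give the same law to $\delta_0$.

We now bound the relaxation of functions supported anywhere in the energy range. Call a level *extreme* if it is within $\epsilon_0N$ of $0$ or $dN/2$, and *bulk* otherwise. For small $\epsilon_0$, the mean $m$ lies well inside the bulk. The entropy is at most $N\ln2$, so $m(\beta)\le N\ln2/(4\beta)$ for $\beta>0$. We may therefore fix $B$ so that $|\beta_k|\le B$ throughout the bulk.

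Arrange the levels in a tree with root $k^\circ=\lfloor m\rfloor$. The parent $\hat k$ of a bulk level is one step closer to the root. The parent of an extreme level is $d$ steps closer. Let $S(k)$ be the total $\pi$-weight of $k$ and its descendants.

Within $2\epsilon_0N$ of either end, all but $8\epsilon_0N$ of the flips move $k$ inward by $d$. For small $\epsilon_0$, Eq. (2) then gives $\pi(k)\le\pi(\hat k)/2$ for extreme $k$, and the mean drift there is inward and at least $\kappa N$. In particular,

$$
S(k)\le2\pi(k)\qquad(k\text{ extreme}). \tag{16}
$$

Together with (14), the same count shows that every transition $k\to\hat k$ has rate at least $\kappa N$.

The chain of extreme levels attached to a bulk level weighs no more than that level. For bulk $k\ne k^\circ$ it follows that

$$
\frac{S(k)}{\pi(k)}\le2\sum_i\frac{\pi(i)}{\pi(k)}
=2\sum_ie^{-4u_k|i-k|}\,\frac{\pi_{\beta_k}(i)}{\pi_{\beta_k}(k)}, \tag{17}
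$$

where $i$ runs over the bulk from $k$ outward. If $u_k>\rho$, then $u_i\ge u_k\gg\eta$, and by (14) each outward step multiplies $\pi$ by at most $e^{-3u_k}$. Thus

$$
S(k)\le C\pi(k)/u_k\qquad(k\text{ bulk},\ u_k>\rho). \tag{18}
$$

These bounds enter through Cheeger's argument. Suppose that $f(k^\circ)=0$, and that $\pi(k)\ge gS(k)$ wherever $f(k)\neq0$. Telescoping $f^2$ along the tree gives

$$
\langle f^2\rangle_\pi\le\sum_{k\ne k^\circ}S(k)\,[f(k)^2-f(\hat k)^2]_+
\le\frac1g\sum_{k\ne k^\circ}\pi(k)\,|f(k)^2-f(\hat k)^2| .
$$

Each level has at most two children, and reversibility gives $\pi(k)\le C\pi(\hat k)$. By the Cauchy–Schwarz inequality, the last sum is at most $C[\langle f^2\rangle_\pi\,\mathcal E(f)/N]^{1/2}$. Hence

$$
\langle f^2\rangle_\pi\le\frac{C\,\mathcal E(f)}{Ng^2}. \tag{19}
$$

Statement (III) follows. When $\beta_k$ is in the window, (17) gives $\pi(k)\ge\frac12\pi_{\beta_k}(k)S(k)$. By (13), (16) and (18) we may take $g=N^{-C}$ everywhere, and (19) applied to $f-f(k^\circ)$ gives $\tau_1\le N^C$. This also gives $\tau_1\le e^{C\bar c}$ when $\bar c>\ln N$. When $\bar c\le\ln N$, Chebyshev's inequality and (12) with $s^2=1+\bar c$ allow $g=N^{-1/2}e^{-C\bar c}$, with the same conclusion. The lower bound is the familiar variational one, as in [12]: the function $f(k)=k$ has $\mathcal E(f)\le d^2N$.

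To obtain (I) we need a local limit theorem. With $\varphi$ the standard Gaussian density, it states that, uniformly for $\beta$ in the window,

$$
\frac{V(\beta)}V\to1,\qquad
\sup_k\Big|\sqrt V\,\pi_\beta(k)-\varphi\Big(\frac{k-m(\beta)}{\sqrt V}\Big)\Big|\to0 . \tag{20}
$$

We first deduce (5) from (20), and then prove (20) in the two cases of (I).

By (20), the right side of (17) is at most $C\min(\sqrt V,1/u_k)$ in the window. Combining this with (16) and (18), we have for all $k\ne k^\circ$

$$
\pi(k)\ge\kappa\,g_kS(k),\qquad
g_k=\begin{cases}V^{-1/2}+u_k,&k\text{ bulk},\\ 1,&k\text{ extreme}.\end{cases} \tag{21}
$$

Put $x=(k-m)/\sqrt V$ and $\hat{\mathcal E}=(c'/D)\,\mathcal E$. For fixed $R\ge1$ and large $L$, the first part of (20) gives $g_k\ge\kappa R/\sqrt V$ on $|x|\ge R$. Let $\chi(x)$ rise linearly from $0$ at $|x|\le R$ to $1$ at $|x|\ge R+1$. Then $\mathcal E(f\chi)\le2\mathcal E(f)+C(N/V)\langle f^2\rangle_\pi$, so (19) yields

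$$
\sum_{|x|\ge R+1}\pi(k)f(k)^2\le\frac C{R^2}\big[\hat{\mathcal E}(f)+\langle f^2\rangle_\pi\big]. \tag{22}
$$

Thus no slow mode can be concentrated in the tails.

For a smooth, compactly supported function of $x$, Eqs. (3), (4), (15) and (20) give $\langle f^2\rangle_\pi\to\int f^2\varphi$ and $\hat{\mathcal E}(f)\to\int f'^2\varphi$. Such functions are dense in the domain of this Ornstein–Uhlenbeck form, whose eigenvalues are $0,1,2,\ldots$. By the min–max principle, the eigenvalues $\hat\lambda_n=c'/(D\tau_n)$ satisfy $\limsup\hat\lambda_n\le n$.

Conversely, take orthonormal eigenfunctions $f_0,\ldots,f_n$ and interpolate them linearly in $x$. The $j=1$ term of (3) bounds them in $H^1$ on every compact interval. Along a subsequence they converge locally uniformly, and their derivatives converge weakly. By (22), the limits are orthonormal in $L^2(\varphi)$.

For any fixed linear combination $f$ of them, $\sqrt V[f(k+j)-f(k)]$ is a sum of $j$ slightly shifted copies of the derivative. It therefore converges weakly to $j$ times the derivative of the limit $f_\infty$. Lower semicontinuity in (3) gives $\int f_\infty'^2\varphi\le\liminf\hat{\mathcal E}(f)$. The min–max principle now gives $\liminf\hat\lambda_n\ge n$, which proves (5). By induction on $n$, the limiting eigenfunctions are the Hermite polynomials found in [4].

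Two facts suffice for (20):

(a) $V(\beta)/V\to1$ uniformly for $|\beta-K|\le2\rho$.

(b) The integral of $|\phi_\beta(s/\sqrt V)|$ over $R\le|s|\le\pi\sqrt V$ tends to zero, uniformly in the window, as $L\to\infty$ and then $R\to\infty$.

Indeed, by (a) and Taylor's theorem, the logarithm of the moment generating function of $[k-m(\beta)]/\sqrt V$ tends to $s^2/2$. This gives the central limit theorem along any sequence of $\beta$ in the window. Fourier inversion and (b) make it local.

Consider first a fixed $K\ne K_c$. For a bond $e$, let $\sigma_e$ be the product of its two spins. Let $\Delta_r(\beta)$ be the difference between the averages of $\sigma_e$ with plus and with free boundary conditions on a box of radius $r$ around $e$. We use the known fact that $\Delta_r(K)$ decays faster than any power of $r$. For $K<K_c$ this follows from the exponential decay proved in [13], and for $d=2$, $K>K_c$ by duality. For $d\ge3$, $K>K_c$, Proposition 1.5 of [14] bounds the difference between the wired and free random-cluster bond probabilities by $\exp[-\kappa(\ln r)^{1+\kappa}]$. These probabilities equal $p(1+\langle\sigma_e\rangle)/2$.

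Let $\sigma_F$ be a product of spins outside the box. By Griffiths' inequalities, the periodic averages $\langle\sigma_e\rangle$ and $\langle\sigma_e\,|\,\sigma_F=1\rangle$ both lie between the free and plus values. Their difference is ${\rm Cov}(\sigma_e,\sigma_F)/(1+\langle\sigma_F\rangle)$, so

$$
0\le{\rm Cov}_\beta(\sigma_e,\sigma_F)\le2\Delta_r(\beta). \tag{23}
$$

Summing over pairs of bonds at $\beta=K$ gives $V\le CN$, and (11) then gives (b).

For (a) we must extend the decay of $\Delta_r$ to nearby couplings. Let $Z^+$ and $Z^0$ be the two partition functions of the box. With Ginibre's duplicate variables [15], that is, writing the free spins as $t_x\sigma_x$,

$$
F(\beta):=Z^+Z^0\Delta_r=\sum_{t,\sigma}(1-t_e)\,\sigma_e\exp\Big[\beta\sum_b(1+t_b)\sigma_b+\beta\sum_xa_x\sigma_x\Big].
$$

Here $b$ runs over the bonds of the box, and $a_x\ge0$ counts the outside neighbors of $x$. This is a power series in $\beta$ with nonnegative coefficients. It is therefore increasing, and Hölder's inequality gives $F(2^\theta K)\le F(K)^{1-\theta}F(2K)^\theta$ for $0\le\theta\le1$.

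The derivative of $\ln(Z^+Z^0)$ is $O(r^d)$, and $\Delta_r\le1$. Taking $r=\lfloor L^{1/8}\rfloor$, we find for $|\beta-K|\le2\rho$

$$
\Delta_r(\beta)\le\Delta_r(K)^{1/2}e^{C\rho r^d}\le N^{-3}.
$$

Now $dV/d\beta$ is a constant times the sum of the third cumulants of all triples of bonds. If two of the bonds lie outside the box of the third, (23) bounds the cumulant by $CN^{-3}$. There are only $O(Nr^{2d})=O(N^{5/4})$ other triples. Hence $V(\beta)-V=O(\rho N^{5/4})=o(N)$, which with (11) proves (a).

Consider next $d=2$ and $K\to K_c$. A central limit theorem for the critical energy was obtained by Jiang [16], but we need the local form, uniformly in the window. Put

$$
\mu=\sqrt2\,\big[(\sinh2\beta)^{1/2}-(\sinh2\beta)^{-1/2}\big],
$$

so that $\mu=0$ and $d\mu/d\beta=4$ at $K_c$. Define $2\sinh(\gamma_0/2)=\mu$, and $2\sinh(\gamma_l/2)=[\mu^2+2-2\cos(\pi l/L)]^{1/2}$ for $0<l<2L$. Kaufman's formula [17] for the partition function is

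$$
Z=\tfrac12(2\sinh2\beta)^{N/2}(Z_1+Z_2+Z_3+Z_4). \tag{24}
$$

Here $Z_1$ and $Z_2$ are the products of $2\cosh(L\gamma_l/2)$ and of $2\sinh(L\gamma_l/2)$ over odd $l$. The terms $Z_3$ and $Z_4$ are the same products over even $l$, including $l=0$. Factorizing the hyperbolic functions gives

$$
Z_i^2=\prod_\theta(\mu^2+\omega_\theta),\qquad \omega_\theta=4-2\cos\theta_1-2\cos\theta_2, \tag{25}
$$

where each component of $\theta$ runs over the $L$ periodic or the $L$ antiperiodic momenta. The mode $\theta=0$ occurs only in $Z_4$, and exchanging the axes shows that $Z_2=Z_3$.

Let $\ell=|\beta-K_c|+1/L$. Comparison with integrals gives, on each of the four momentum grids,

$$
\sum_{\theta\ne0}\frac1{\mu^2+\omega_\theta}=\frac N{2\pi}\ln\frac1\ell+O(N),\qquad
\sum_{\theta\ne0}\frac1{(\mu^2+\omega_\theta)^2}=O\Big(\frac N{\ell^2}\Big). \tag{26}
$$

Hence $\partial_\mu\ln Z_1=O(N)$ and $\partial_\mu^2\ln Z_1=(N/2\pi)\ln(1/\ell)+O(N)$.

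Let $T_{\rm o}$ and $T_{\rm e}$ be the products of $\tanh(L\gamma_l/2)$ over odd and even $l$. Then

$$
(Z_1+Z_2+Z_3+Z_4)/Z_1=1+T_{\rm o}(2+T_{\rm e})\in[1,4].
$$

We have $|\partial_\mu\gamma_l|\le1$, $|\partial_\mu^2\gamma_l|\le CL$ and $L|\gamma_l|\ge\kappa l'$, where $l'=\min(l,2L-l)$. The first two derivatives of the $l$th factor are thus $O(Le^{-\kappa l'})$ and $O(L^2e^{-\kappa l'})$. Summing over $l$, the logarithm of the displayed ratio has first two derivatives $O(L)$ and $O(N)$. Since $16V(\beta)=\partial_\beta^2\ln Z$, we obtain

$$
V(\beta)=\frac N{2\pi}\Big[\ln\frac1\ell+O(1)\Big], \tag{27}
$$

uniformly on compact subsets of $\beta>0$. This is a uniform version of the classical specific-heat asymptotics [18].

If $\ell(K)\ge L^{-1/2}$, then $\ln\ell$ varies by $o(1)$ on $|\beta-K|\le2\rho$. Otherwise it varies by $O(\ln\ln L)$, while $\ln[1/\ell(K)]\ge\frac12\ln L$. In both cases $V/N\to\infty$ and (a) holds.

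For (b), put $\Lambda=(V/N)^{1/4}$ and note that $|\phi_\beta(t)|=|Z(\beta+it/4)|/Z(\beta)$. Because $L$ is even, $Z_1$, $Z_2=Z_3$ and $Z_4/(\mu\sqrt{\mu^2+8})$ are polynomials in $\mu^2$. Equations (24) and (25) therefore continue to a fixed complex neighborhood of $K_c$.

For $|t|\le\Lambda/L$, the shift of $\beta$ changes $\mu^2$ by a number $z$ with ${\rm Re}\,z\le-\kappa t^2$ and $|z|\le C(|\mu t|+t^2)$. Using $\ln|1+\zeta|\le{\rm Re}\,\zeta+|\zeta|^2/2$ and (26),

$$
\sum_{\theta\ne0}\ln\Big|1+\frac z{\mu^2+\omega_\theta}\Big|\le-\kappa Vt^2+CN(1+\Lambda^2)t^2 .
$$

The last term is $o(V)t^2$. So is the change $O(Nt^2)$ in the logarithm of the modulus of the prefactor of (24). The zero mode is controlled by $|Z_4|\le Z_1\min(1,L|\mu|)$ at real $\beta$, and by the fact that $\mu$ changes by $O(|t|)$. Altogether,

$$
|\phi_\beta(t)|\le C(1+L|t|)\,e^{-\kappa Vt^2}\qquad(|t|\le\Lambda/L).
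$$

By (11), the remaining values of $t$ contribute $O(\Lambda^2e^{-\kappa\Lambda^2})+o(1)$ to the integral in (b). This proves (b), and completes the proof of (5).

The critical amplitude can now be computed. Let $P_2$ and $P_4$ be the probabilities that $|h_0|=2$ and $|h_0|=4$ at $K_c$. The critical spin correlations at separations $(1,0)$, $(1,1)$ and $(2,0)$ are $1/\sqrt2$, $2/\pi$ and $1-4/\pi^2$ [19]. Also $\cosh2K_c=\sqrt2$ and $\cosh4K_c=3$. The identity $\langle\sigma_0h_0\rangle=\langle h_0\tanh K_ch_0\rangle$ and the expansion of $\langle h_0^2\rangle$ give

$$
P_2+\tfrac83P_4=2,\qquad P_2+4P_4=2+\frac4\pi-\frac4{\pi^2}.
$$

Thus $P_4=3(\pi-1)/\pi^2$, and

$$
D=2P_2+\tfrac{16}9P_4=4-\frac{32(\pi-1)}{3\pi^2}.
$$

By (27), $c'=(8/\pi)\ln L+O(1)$. Equation (5) becomes (6), with $A=8/(\pi D)$.

We turn to (II), so that $d=2$ and $K=K_c$ from now on. The idea is that an energy at distance $X=|k-m|$ from the mean relaxes with the specific heat at its own temperature. That specific heat is proportional to $\ln(N/X)$, and reaches its critical value only at the end of the descent. For the proof, put

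$$
v=\ln(N/X),\qquad G=\tfrac12Av^2,\qquad X_*=L\ln^3L .
$$

Note that $v\ge\kappa$ at all levels. By (11), (27), the high-temperature bound and the sublattice symmetry,

$$
\kappa N\le V(\beta)\le CV\le CN\ln L\qquad(|\beta|\le B). \tag{28}
$$

In particular, bulk levels with $X\ge X_*$ have $u_k\gg\eta$. By (14) and $w_{-j}=e^{4jK}w_j$, the drift in the bulk is

$$
b(k)=N\sum_{j\ge1}j\,q_j(k)\,w_j\big[1-e^{4j(K-\beta_k)}\big]+O(N\eta). \tag{29}
$$

It points toward $m$ whenever $X\ge X_*$.

Consider $X_*\le X\le\alpha N$, with $\alpha$ small, so that $u_k\le C\alpha$. Integrating (27) gives $X=(2N/\pi)\,u_k[\ln(1/u_k)+O(1)]$. Then (4), (15) and (29) give

$$
|b(k)|\simeq\tfrac14ND\,u_k\simeq\frac X{Av},
$$

with relative errors that vanish uniformly as $L\to\infty$ and then $\alpha\to0$. For $X\ge\alpha N$, the inward drift is at least $\kappa_\alpha N$, by (29) and the estimate for extreme levels.

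Jumps have size at most 2, so Taylor's theorem gives $\mathcal WG=Av|b|/X+O(Nv/X^2)$ for $X\ge X_*$. Given a small $\xi>0$, we can therefore choose $\alpha$ so that, for large $L$,

$$
|\mathcal WG-1|\le\xi\quad(X_*\le X\le\alpha N),\qquad
\kappa_\alpha\le\mathcal WG\le C_\alpha\quad(X\ge\alpha N). \tag{30}
$$

Let $k_t$ be the process, and let $t_*$ be the first time that $X\le X_*$. Before $t_*$, the martingale $G(k_t)-G(k_0)-\int_0^t\mathcal WG(k_s)\,ds$ gains variance at a rate at most $CNv^2/X^2\le C/\ln^4L$. By Doob's inequality, with probability tending to one its modulus stays below 1 up to time $\min(t_*,A\ln^2L)$.

On this event (30) shows that the region $X\ge\alpha N$, where $G$ is bounded, is not visited after a bounded time. Hence

$$
|G(k_t)-G(k_0)-t|\le\xi t+C_\alpha,\qquad t\le\min(t_*,A\ln^2L). \tag{31}
$$

At $X=X_*$ we have $G=[1+o(1)](A/2)\ln^2L$, and $\xi$ is arbitrary. So, in probability, $t_*\le[1+o(1)](A/2)\ln^2L$ uniformly in the initial state, with asymptotic equality when the initial $X$ is of order $N$. In the latter case (31) gives (8). The set $X>X_*$ has equilibrium weight at most $V/X_*^2\to0$, so the lower bound in (7) also follows.

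It remains to show that equilibrium is reached within a time $o(\ln^2L)$ after $t_*$. Taylor expansion of $\ln Z$ about $\beta_k$, with (28), gives for bulk levels

$$
\pi(k)\ge\pi_{\beta_k}(k)\,e^{-CVu_k^2}. \tag{32}
$$

We claim that $\ln[e/S(k)]\le CVg_k^2$ for all $k\ne k^\circ$. In the window, sum $\pi(i)$ over the first $\sqrt V$ levels outward from $k$, using the termwise identity in (17). Equations (20) and (32) give $S(k)\ge\kappa\exp(-CVu_k^2-4u_k\sqrt V)$, as required. For the other bulk levels $Vu_k^2\ge\ln N$, so (13) and (32) suffice. For extreme levels, $S(k)\ge e^{-CN}$ suffices.

With $\psi(p)=p\sqrt{\ln(e/p)}$, Eq. (21) thus gives $\pi(k)\ge\kappa V^{-1/2}\psi(S(k))$. The function $\psi$ is increasing and subadditive on $[0,1]$. A set $U$ that avoids the root is covered by the subtrees of those $k\in U$ with $\hat k\notin U$. Therefore the stationary flow out of $U$ is at least

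$$
\kappa NV^{-1/2}\psi(\pi(U)). \tag{33}
$$

If $U$ contains the root and $\pi(U)\le1/2$, the same bound follows by applying (33) to its complement.

We use the following theorem of Morris and Peres [20]. For a chain updated at rate one, let $\Phi(p)$ be the least ratio of stationary outflow to weight among sets of weight at most $\min(p,1/2)$. Then the transition probability from $k$ to $k'$ at time $t$ is within a factor $1\pm\varepsilon$ of $\pi(k')$ once

$$
t\ge\int_{4\min[\pi(k),\pi(k')]}^{4/\varepsilon}\frac{8\,dp}{p\,\Phi(p)^2}.
$$

For the generator $\mathcal W/N$, Eq. (33) gives $\Phi(p)^2\ge\kappa\ln(e/p)/V$ when $p\le1/2$. By (13), (28) and (32), every level with $X\le X_*$ has $\ln[1/\pi(k)]\le C\ln^7L$. Levels $k'$ with $\pi(k')<N^{-2}$ have total weight $O(1/N)$ and can be ignored. The time needed after $t_*$ is therefore $O[(V/N)\ln\ln L]=O(\ln L\,\ln\ln L)$. The strong Markov property completes the proof of (7).

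These results delimit the diffusion picture of [4]. Used at all energies, the Ornstein–Uhlenbeck equation would give exponential decay and a mixing time $\frac12\tau_1\ln N\simeq A\ln^2L$, twice the true value. Near equilibrium the picture is asymptotically exact in the cases covered by (I). Since $D$ is bounded away from zero and infinity near $K_c$, Eq. (5) shows in every dimension that the infinite-volume relaxation time and specific heat stay within constant factors of each other on both sides of the transition.

Two questions are not settled here. Exactly at $K_c$ in $d\ge3$, we have proved only the bounds (9), not proportionality to the specific heat. Also, $\tau_1$ is only a lower bound on the relaxation time of the original Glauber dynamics, for which the stronger critical bound $\kappa L^2/\ln^2L$ is known [21]. Our results do not decide Domany's conjecture [22] of a logarithmic factor in that time.

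To summarize, the TMMC relaxation times are asymptotically $c'/(nD)$ at all noncritical temperatures in $d\ge2$, and throughout the two-dimensional critical region. At the two-dimensional critical point, the single constant $A=6\pi/(3\pi^2-8\pi+8)$ fixes the spectrum, the stretched-exponential decay and the cutoff time.

---

[1] B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).

[2] P. M. C. de Oliveira, Eur. Phys. J. B **6**, 111 (1998).

[3] F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).

[4] J.-S. Wang, T. K. Tay, and R. H. Swendsen, Phys. Rev. Lett. **82**, 476 (1999); cond-mat/9809181.

[5] J.-S. Wang and R. H. Swendsen, J. Stat. Phys. **106**, 245 (2002); cond-mat/0104418.

[6] A. L. C. Ferreira and R. Toral, Phys. Rev. E **76**, 011117 (2007); cond-mat/0701408.

[7] E. Lubetzky and A. Sly, Commun. Math. Phys. **313**, 815 (2012).

[8] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

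[9] H. Guo and M. Jerrum, Ann. Appl. Probab. **28**, 1292 (2018); arXiv:1605.00139.

[10] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chap. 15.

[11] A. Raoufi, Ann. Probab. **48**, 760 (2020). See also T. Bodineau, Probab. Theory Relat. Fields **135**, 153 (2006), and M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[12] X.-J. Li and A. D. Sokal, Phys. Rev. Lett. **63**, 827 (1989).

[13] M. Aizenman, D. J. Barsky, and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[14] H. Duminil-Copin, S. Goswami, and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020); arXiv:1808.00439.

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] J. Jiang, arXiv:1908.06704.

[17] B. Kaufman, Phys. Rev. **76**, 1232 (1949).

[18] L. Onsager, Phys. Rev. **65**, 117 (1944); A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

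[19] E. W. Montroll, R. B. Potts, and J. C. Ward, J. Math. Phys. **4**, 308 (1963).

[20] B. Morris and Y. Peres, Probab. Theory Relat. Fields **133**, 245 (2005); math/0305349.

[21] R. Masaoka, T. Soejima, and H. Watanabe, J. Stat. Phys. **192**, 76 (2025).

[22] E. Domany, Phys. Rev. Lett. **52**, 871 (1984).
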